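# Algebraic relations between travelling waves of dissipative evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first integral method looks for a polynomial relation between a travelling wave and its derivative. We determine when such a relation holds between any number of waves that the method does not find, for Burgers–KdV and reaction–diffusion equations with arbitrary polynomial nonlinearity. Outside one integrable family, every dependence comes from a pair of waves. The pair is related by an affine map or by one of two explicit transformations, which exist only for cubic and quintic equations.

## 1. Introduction

Darboux's theory builds first integrals of a planar polynomial system from its invariant algebraic curves. Feng's first integral method [1] uses such curves to find travelling waves. Consider

$$u_t+f(u)_x+\beta u_{xx}+\gamma u_{xxx}=0\quad(\beta\gamma\ne0)\qquad\text{and}\qquad u_t=u_{xx}+g(u),\tag{1}$$

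with $f,g$ nonlinear polynomials. Quadratic $f$ gives the Burgers–KdV equation and quadratic $g$ gives Fisher's equation. Put $u=\phi(\xi)$, $\xi=x-vt$, with $v\neq0$ in the second case. After one integration in the first case, both equations take the form

$$\phi''+c\phi'+g(\phi)=0,\qquad c\ne0,\quad n=\deg g\ge2.\tag{2}$$

Saha, Talukdar, Das and Chatterjee [2] argued that the relation Feng obtains for Burgers–KdV is not a first integral. The invariant curves and Liouvillian integrals of equations such as (2) have been studied in depth [3–5]. These results concern one solution at a time. A much stronger question is whether a polynomial relation can connect several waves, with different phases, speeds or equations. Addition theorems, superposition formulas and algebraic Bäcklund transformations are all relations of this kind.

This question has been treated for the first Painlevé equation [6], for generic planar vector fields [7] and for the Lotka–Volterra system [8]. The closest result is due to Freitag, Jaoui, Marker and Nagloo [9], who settled it for the strongly minimal equations $\phi''=\phi'f(\phi)$, which have no restoring force. None of these covers (2).

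Set

$$N=n+1,\qquad m=N/2,\qquad \alpha=c/(m+1).$$

A complex affine change of $\phi$ brings $g$ to the *normal form*

$$g(\phi)=\phi^n+m\alpha^2\phi+r(\phi),\qquad \deg r\le n-2,\tag{3}$$

which is unique up to $\phi\mapsto\zeta\phi$ with $\zeta^{n-1}=1$. We call (2) *integrable* if $r=0$. We call a solution *generic* if $\phi,\phi'$ are algebraically independent over $\mathbb C$, that is, if the first integral method cannot produce it.

**Theorem.** *Let $\phi_1,\dots,\phi_k$ be generic solutions, holomorphic on a common disc, of non-integrable equations (2), which may be different. The $2k$ functions $\phi_i,\phi_i'$ are algebraically dependent over $\mathbb C$ if and only if the following holds for some $i\ne j$. The two equations have the same $c$ and $n$, and suitable nonconstant affine functions $A$ of $\phi_i$ and $B$ of $\phi_j$ satisfy one of these conditions.*

**(I)** $A=B$.

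**(II)** $B=A'/A$, *where, for some $b\in\mathbb C$,*
$$A''+cA'+A^3+bA=0,\qquad B''+cB'=2B(B^2+cB+b).\tag{4}$$

**(III)** $A'/A=A^2+b-2B^2$, *where, for some $b\in\mathbb C$,*
$$A''+cA'=(A^3+bA)(3A^2+b+c),\tag{5}$$
*and $B$ solves (5) with $b$ replaced by $-b-c/2$.*

*If no such pair exists, the $2k$ functions are also independent over every field of meromorphic functions obtained from $\mathbb C$ by finitely many differential field extensions of transcendence degree at most one.*

These fields may contain $\xi$, Liouvillian functions, elliptic functions and any solutions given by the first integral method.

Section 2 treats the integrable equations and verifies (II) and (III). Section 3 reduces the theorem to two waves, and section 4 classifies the pairs. Section 5 gives the consequences for the Burgers–KdV and Fisher equations. The strategy of reducing to pairs and comparing volume forms follows [9], and the use of Puiseux series at infinity follows [5].

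## 2. Integrable equations and explicit transformations

Assume (3) and put $X=\phi$, $Y=\phi'+\alpha\phi$. With $D=d/d\xi$, equation (2) becomes the planar system

$$DX=Y-\alpha X,\qquad DY=-m\alpha Y-X^n-r(X).\tag{6}$$

Define

$$\rho=\int_0^X r,\qquad H=\frac{Y^2}{2}+\frac{X^N}{N}+\rho(X),\qquad q=N\rho-Xr .$$

Then

$$DH=-N\alpha H+\alpha q(X).\tag{7}$$

Here $q(0)=0$ and $\deg q<n$, and $q$ vanishes identically only when $r$ does. We shall also use the forms

$$\omega=dX\wedge dY,\qquad \theta=\iota_D\omega=dH+\alpha(mY\,dX-X\,dY),\tag{8}$$

which satisfy $d\theta=L_D\omega=-c\,\omega$.

If $r=0$, then $He^{N\alpha\xi}$ is constant. This is the classical case reducible to an Emden–Fowler equation [10]. The values of $H$ on any two generic solutions are then proportional, so these equations must be excluded from the theorem.

For the Burgers–KdV wave equation

$$\phi''+c\phi'=a\phi^2+b\phi+d,\tag{9}$$

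the condition $r=0$ reads $b^2-4ad=36c^4/625$ (see also [11]). When $d=0$ and $b=6c^2/25$, the curve $H=0$ is

$$\phi'=-\frac{2c}{5}\Big(\phi+\frac ba\Big)\pm\sqrt{\frac{2(a\phi+b)^3}{3a^2}} .$$

This is Feng's relation, quoted as equation (29) of [2]. It is not a first integral, but by (7) it is an invariant curve. For these parameters its nonconstant solutions therefore do solve (9), contrary to the conclusion of [2].

The transformations (II) and (III) are elementary, and the content of the theorem is that there are no others. If $A\neq 0$ solves the first equation in (4), then $B=A'/A$ satisfies

$$A^2=-(B'+B^2+cB+b),\tag{10}$$

and differentiation gives the second equation. Conversely, let $B$ solve the second equation and define $A\ne0$ by (10). Then $A'=AB$, and $A$ solves the first.

For (5), put $\chi^3=(A'-A^3-bA)/2$. When $\chi\neq0$, the equation says that $\chi'/\chi=-A^2-(b+c)/3$. In the variables $p=A\chi$, $w=\chi^2$ it becomes

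$$p'=2w^2+\lambda p,\qquad w'=-2p^2+\mu w,\qquad \lambda=\frac{2b-c}{3},\quad \mu=-\frac{2(b+c)}{3}.\tag{11}$$

The substitution $(p,w)\mapsto(-w,-p)$ interchanges $\lambda$ and $\mu$, and so replaces $b$ by $-b-c/2$. It sends $A^2=p^2/w$ to $-w^2/p=-\chi^3/A$, which is (III). Note that $\lambda+\mu=-c$. Also $\lambda=\mu$ only for $b=-c/4$, and then (5) is integrable.

## 3. Non-integrable planar equations

From now on $r\neq0$. All derivations are $\mathbb C$-linear.

### 3.1. Expansions at high energy

Let $(X,Y)$ be a generic solution of (6). The weights $\deg X=1$, $\deg Y=m$ define a degree on $\mathbb C(X,Y)$, the negative of a valuation. Fix an extension of this degree to a given finite extension field $M$.

Put $\tau=H^{1/N}$ and $\bar X=X/\tau$. Then $Y=\bar Y\tau^m+\cdots$, where dots denote terms of lower degree and $(\bar X,\bar Y)$ lies on the curve

$$C:\quad \bar Y^2/2+\bar X^N/N=1 .$$

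The form $\nu=d\bar X/\bar Y$ is holomorphic on the smooth compact model of $C$. By Puiseux's theorem, $M$ embeds, with its degree, in the field $\mathbb F$ of series

$$z=\sum_{s\le s_0}z_s\tau^s,\qquad s\in\tfrac1l\mathbb Z,\quad z_s\in\mathbb C(\Gamma).$$

Here $l$ is a positive integer and $\Gamma$ is a compact curve covering $C$, which we may take to be Galois. The degree of a differential form is the largest degree of its coefficients in the basis $d\bar X$, $d\tau/\tau$. Thus $\deg\omega=m+1$, and $\deg dz\le\deg z$ with equality if $\deg z\ne0$.

By (6) and (7),

$$\frac{D\tau}{\tau}=-\alpha+\frac{\alpha q}{NH},\qquad D\bar X=\bar Y\tau^{m-1}+\cdots .$$

Since $m>1$, the derivation $D$ extends to $\mathbb F$ with

$$D(z_s\tau^s)=\frac{dz_s}{\nu}\,\tau^{s+m-1}+\cdots .\tag{12}$$

Write $z=z^\circ+z^*$, where $z^\circ$ consists of all terms that precede the first nonconstant coefficient. For $\kappa\in\mathbb C$ and $z^\sharp=\tau\,\partial_\tau z^\circ$,

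$$(D+\kappa)z^\circ=\kappa z^\circ-\alpha z^\sharp+\frac{\alpha q}{NH}z^\sharp .\tag{13}$$

**Lemma 1.** (a) *If $z^*\neq0$, then $(D+\kappa)z^*\ne0$, and its leading coefficient is not a polynomial in $\bar X$ of degree less than $n$.*

(b) *If $(D+\kappa)z\in\mathbb C$, then $z\in\mathbb C$.*

*Proof.* (a) By (12), the leading coefficient is $d\psi/\nu$ for a nonconstant $\psi\in\mathbb C(\Gamma)$. Suppose it is a polynomial in $\bar X$. Taking the normalized trace, we may assume $\psi\in\mathbb C(C)$. Then $\psi$ has no pole on the affine curve, so $\psi=\psi_0(\bar X)+\bar Y\psi_1(\bar X)$ with polynomials $\psi_0,\psi_1$. The polynomial $d\psi/\nu$ must equal

$$(2-\bar X^N/m)\,\frac{d\psi_1}{d\bar X}-\bar X^n\psi_1,$$

which is zero or has degree at least $n$.

(b) Every coefficient in (13) is a polynomial in $\bar X$ of degree less than $n$, so (a) gives $z^*=0$. Since $q$ is nonconstant, comparing powers of $\bar X$ in (13) gives $z^\sharp=0$. ∎

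In particular (2) has no algebraic first integral.

### 3.2. Reduction to two waves

Let $K\supset\mathbb C$ be an algebraically closed field with derivation $\delta$. A relation $\phi'=y(\phi)$ over $K$ leads to the Abel equation

$$\delta y+yy_X+cy+g(X)=0,\tag{14}$$

where $\delta$ acts on the coefficients of $y$.

**Lemma 2.** *Let $y=\sum y_sX^s$ be a Puiseux series over $K$, in descending powers, that solves (14). Its leading term is $y_mX^m$ with $my_m^2=-1$. The coefficients $y_s$ with $s>-m$ are complex numbers determined by $y_m$. For these $s$, we have $y_s=0$ unless $s\in\frac12\mathbb Z$. If $n$ is odd, $s$ must be an integer, and if $n=5$ and $g$ is odd, $s$ must be odd. If $K=\mathbb C$, then $y_{-1}=0$.*

*Proof.* Only $yy_X$ can balance $X^n$, which gives the leading term. For $-m<s<m$, the coefficient of $X^{m+s-1}$ in (14) gives

$$(m+s)\Big(y_my_s+\tfrac12\sum_{\substack{i+j=m+s\\ s<i,j<m}}y_iy_j\Big)+(\delta+c)y_{s+m-1}+g_{m+s-1}=0,$$

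where $g_i$ is the coefficient of $X^i$ in $g$. Descending induction proves all but the last claim. For $K=\mathbb C$, the series $cy=-(y^2/2)_X-g$ has no term $X^{-1}$. ∎

The next two lemmas are, in the language of model theory, minimality and geometric triviality. General theory derives the second from the first (see [9, §2]), but we give direct proofs.

**Lemma 3.** *For a generic solution $\phi$, the transcendence degree of $(\phi,\phi')$ over any differential field $K\supset\mathbb C$ is $0$ or $2$.*

*Proof.* We may take $K$ algebraically closed. Suppose the degree is $1$, and let $F(\phi,\phi')=0$ be the irreducible relation. Then $F(X,y)$ involves $y$, and

$$(\delta+\mathcal X)F=\kappa F,\qquad \mathcal X=y\partial_X-(cy+g)\partial_y,$$

for a polynomial $\kappa$. Factor $F=F_0(X)\prod_i(y-y^{(i)})$ over the Puiseux series. Each $y^{(i)}$ solves (14), and therefore

$$\kappa=\frac{\delta F_0+y\,\partial_XF_0}{F_0}-\sum_i\big(c+\partial_Xy^{(i)}\big).$$

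Since $\kappa$ is a polynomial, $F_0\in K$, and we take $F_0=1$. Then $\sum y^{(i)}$ is a polynomial in $X$, with complex coefficients by Lemma 2. Hence $\kappa\in\mathbb C[X]$.

The operator $T=\mathcal X-\kappa$ commutes with $\delta$, so $T^iF=(-\delta)^iF$ has total degree at most that of $F$ for every $i$. Write $F=\sum a_jF_j$, with $F_j\in\mathbb C[X,y]$ and with $a_j\in K$ linearly independent over $\mathbb C$. The polynomials $T^iF_j$ then span a finite-dimensional $T$-stable complex vector space.

If its dimension were at least two, triangularizing $T$ would give independent $G_0,G_1$ with $TG_0=\lambda_0G_0$ and $TG_1=\lambda_1G_1+\lambda_2G_0$. Then $z=G_1/G_0$ would satisfy $\mathcal Xz=(\lambda_1-\lambda_0)z+\lambda_2$, contradicting Lemma 1(b). So $F$ is a multiple of a complex polynomial, and $\phi$ is not generic. ∎

Call a family of solutions *independent* over $K$ if the solutions and their first derivatives are algebraically independent over $K$. Lemma 3 has the following consequence.

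**(∗)** *Let a family be independent over an algebraically closed differential field $K$, and let $z$ be algebraic over the field it generates over $K$. If $z'$ is algebraic over $K(z)$, then $z\in K$.*

Indeed, otherwise let $j\geq1$ be least such that $z$ is algebraic over the field generated over $K$ by the first $j$ pairs $(\phi_i,\phi_i')$. The $j$-th pair then has transcendence degree one over the differential field generated by $K$, $z$ and the earlier pairs, contradicting Lemma 3.

By (∗), independence over a field persists over any differential extension of transcendence degree one. This proves the last assertion of the theorem, given the first.

**Lemma 4.** *A minimal dependent family of generic solutions has two members.*

*Proof.* Let $\phi_1,\dots,\phi_k$ be such a family, so $k\ge2$. By Lemma 3, $\phi_k$ lies in the algebraic closure $\Omega$ of the field generated by the first $k-1$ pairs. For $i<k$, let $D_i$ be the derivation of $\Omega$ that acts as $D$ on the $i$-th pair and kills the other pairs among these.

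Each $D_i$ commutes with $D$. Hence $D_i\phi_k$ and $\phi_k'$ both solve the linearization of the $k$-th equation along $\phi_k$. Their Wronskian satisfies $W'=-c_kW$, so it is constant by (∗), and therefore zero. By (∗) again, $D_i\phi_k=t_i\phi_k'$ with $t_i\in\mathbb C$.

If $k\ge3$, some nontrivial combination $\Delta=s_1D_1+s_2D_2$ kills $\phi_k$. With respect to $\Delta$, each $\phi_i$ with $s_i\neq0$ is a generic solution of (2) with coefficients $s_ic_i$ and $s_i^2g_i$, and this equation is again non-integrable. Applying (∗) to $\Delta$ shows that $\phi_k$ is algebraic over the field generated by the remaining pairs. This contradicts minimality. ∎

## 4. Relations between two waves

### 4.1. Comparison of leading terms

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be dependent generic solutions in normal form. By Lemma 3 each is algebraic over the other. Embed the field they generate in a series field $\mathbb F$ attached to the first.

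Write $\omega_2=J\omega_1$ with $J\ne0$. By (8), $DJ=(c_1-c_2)J$. Lemma 1(b) gives

$$J\in\mathbb C,\qquad c_1=c_2=c,\qquad \theta_2=J\theta_1 .\tag{15}$$

Let $e=\deg X_2$. By (12), $\deg Y_2\le e+m_1-1$. Hence

$$m_1+1=\deg\omega_2\le 2e+m_1-1,$$

so $e\ge1$. The equation for $X_2$ now gives $n_2e\le e+n_1-1$, whence $n_2\le n_1$. By symmetry $n_1=n_2=n$, and therefore $e=1$.

Thus $X_2=\bar X_2\tau+\cdots$ and $Y_2=\bar Y_2\tau^m+\cdots$. The leading terms of (6) and of $\theta_2=J\theta_1$ give

$$d\bar X_2=\bar Y_2\,\nu,\qquad d\bar Y_2=-\bar X_2^n\,\nu,\qquad \bar Y_2^2/2+\bar X_2^N/N=J.\tag{16}$$

So $\Gamma$ maps onto both $C_1=C$ and the curve $C_2$ defined by the last equation, and both forms $d\bar X_i/\bar Y_i$ pull back to $\nu$.

By Hensel's lemma we may instead use $H_2^{1/N}$ and $X_2/H_2^{1/N}$ as coordinates on $\mathbb F$. This multiplies leading coefficients by constants. The two solutions therefore play symmetric roles, after enlarging $\Gamma$ if necessary.

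**Lemma 5.** *If $\bar X_1$ and $\bar X_2$ have the same set of poles on $\Gamma$, then $X_2=\zeta X_1$ with $\zeta^{n-1}=1$.*

*Proof.* At a pole, let $t=\int\nu$ be measured from that point. Integrating $d\bar X_i/\bar Y_i$ gives

$$\bar X_i^{\,n-1}=-\frac{m}{(m-1)^2t^2}+O(\bar X_i^{-2}).$$

Hence $\bar X_1^{n-1}-\bar X_2^{n-1}$ is holomorphic on $\Gamma$ and has a zero, so it vanishes identically. Replacing $X_2$ by $X_2/\zeta$, we may assume $\bar X_2=\bar X_1$. Then $\bar Y_2=\bar Y_1$ and $J=1$.

Put $\tilde\tau=H_1(X_2,Y_2)^{1/N}=\tau+\cdots$. Substitute $\tilde\tau$ for $\tau$ and $X_2/\tilde\tau$ for $\bar X_1$, expanding coefficients by Taylor's formula. This defines a continuous automorphism $\sigma$ of $\mathbb F$ with $\sigma X_1=X_2$ and $\sigma Y_1=Y_2$. The operator $\sigma-1$ lowers degrees by at least $1/l$. So $V=\log\sigma$ converges and is a derivation that lowers degrees, and $\sigma$ acts on forms as $e^{L_V}$.

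Let $\Lambda=\rho_2(X_1)-\rho_1(X_1)$. By (8) and (15),

$$\sigma(\theta_1+d\Lambda)=\theta_2=\theta_1,\qquad\text{that is,}\qquad (e^{L_V}-1)\theta_1=-d(e^V\Lambda).$$

Applying the power series $L_V/(e^{L_V}-1)$ gives

$$L_V\theta_1=-dT,\qquad T=\frac{Ve^V}{e^V-1}\Lambda=\Lambda+\cdots .$$

By Cartan's formula, $L_V\theta_1=d(\theta_1(V))-c\,\iota_V\omega_1$. Therefore

$$\iota_V\omega_1=dS,\qquad S=(\theta_1(V)+T)/c .$$

It follows that $\deg S<m+1$. Moreover $DS=\omega_1(V,D)=-\theta_1(V)$, so $(D+c)S=T$. We write this as

$$(D+c)S^*=T-(D+c)S^\circ .\tag{17}$$

If $T\neq0$, its leading coefficient is a nonzero multiple of $\bar X_1^i$ with $1\le i<n$. If $S^\circ\ne0$ has degree $s$, then by (13) the leading coefficient of $(D+c)S^\circ$ is the constant $(c-\alpha s)S_s$. This is nonzero, because $s<m+1=c/\alpha$.

These two leading terms cannot cancel. Lemma 1(a) applied to (17) therefore forces $T=S^\circ=S^*=0$. Hence $V=0$ and $X_2=X_1$. ∎

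### 4.2. Degree $n\geq4$, apart from odd quintics

**The case $n\ge4$, $n\ne5$.** There is an integer $j$ prime to $N$ with $1<j<N/2$, since Euler's function of $N$ is at least $4$. The argument below is akin to the one giving the primitive quotient of a translation surface [12].

The automorphism $\bar X_i\mapsto e^{2\pi\sqrt{-1}/N}\bar X_i$ acts on $H^1(C_i,\mathbb C)$ with distinct eigenvalues. Its eigenvectors are the holomorphic forms $\bar X_i^{j-1}\nu$, $1\le j<N/2$, and their complex conjugates. The action is defined over $\mathbb Q$. So the smallest subspace defined over $\mathbb Q$ that contains $\nu$ is the sum of the eigenspaces for the primitive $N$-th roots of unity.

Pull-back to $\Gamma$ is injective, is defined over $\mathbb Q$ and preserves Hodge types. Hence the smallest rational subspace of $H^1(\Gamma,\mathbb C)$ containing $\nu$ meets the holomorphic forms in $E_i\,\nu$, where

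$$E_i=\operatorname{span}\{\bar X_i^{\,j-1}:\ 1\le j<N/2,\ \gcd(j,N)=1\}.$$

This holds for both $i$, so $E_1=E_2$. The poles of the functions in $E_i$ are exactly the poles of $\bar X_i$. Lemma 5 now gives (I).

**The case $n=5$, with $g_2$ not odd.** A deck transformation $h$ of $\Gamma\to C_1$ acts on $\mathbb F$ through the coefficients. It fixes $X_1,Y_1$ and commutes with $D$. Thus $hX_2$ is a generic solution of the second equation, dependent on $X_2$.

We claim that every pole of $\bar X_2$ is a pole of $\bar X_1$. Suppose $\bar X_2$ has a pole at a point where $\bar X_1$ is finite. Then $t=\int\nu$ is a local parameter on $C_1$ there, while (16) shows that $\bar X_2$ is $t^{-1/2}$ times a power series in $t$. A generator $h$ of the stabilizer of that point therefore sends $\bar X_2$ to $-\bar X_2$. Lemma 5, applied to $X_2$ and $hX_2$, gives $hX_2=-X_2$. Then $g_2$ is odd, a contradiction.

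For any deck transformation $h$, apply the claim to the pair $X_2,hX_2$ in both orders. Their leading coefficients have the same poles, so $hX_2=\zeta X_2$ by Lemma 5. Since $h$ fixes $\omega_2=J\omega_1$, we have $\zeta^2=1$. Since $g_2$ is not odd, $\zeta=1$.

Hence $(\bar X_2,\bar Y_2)$ defines a nonconstant map $C_1\to C_2$. Both curves have genus two, so it is an isomorphism. It preserves $\nu$, whose zeros on $C_i$ are the poles of $\bar X_i$. Lemma 5 again gives (I). The same holds if $g_1$ is not odd.

### 4.3. Quadratic, cubic and odd quintic equations

Call a planar polynomial system *rigid* if it has no invariant algebraic curve and no solution in Puiseux series of $\xi$ with a pole at $\xi=0$.

**Lemma 6.** *Let $(p_1,w_1)$ and $(p_2,w_2)$ solve rigid systems. Suppose each pair is algebraically independent and algebraic over the other. Then $p_2,w_2\in\mathbb C[p_1,w_1]$.*

*Proof.* Regard $(p_2,w_2)$ as a multivalued algebraic function on the $(p_1,w_1)$-plane, holomorphic off a curve $\Sigma$. No component of $\Sigma$ is invariant. So near all but finitely many points of $\Sigma$ there are coordinates $(\xi,\eta)$ with $\Sigma=\{\xi=0\}$ and $D=\partial_\xi$.

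Each branch is there a Puiseux series in $\xi$, with coefficients holomorphic in $\eta$, and it solves the second system. By rigidity it has no negative powers. It has no fractional powers either, since the least fractional exponent would give a term in the derivative that the right-hand side cannot match.

All branches are thus holomorphic outside a finite set, whose complement is simply connected. They are therefore rational functions without polar curves, that is, polynomials. ∎

Equation (2), as a system for $(\phi,\phi')$, is rigid whenever (14) has no Puiseux solution over $\mathbb C$. Indeed, a branch of an invariant curve at $X=\infty$ is such a solution. Also, if $\phi$ or $\phi'$ has a pole, then (2) shows that $\phi$ has one, and expanding $\phi'$ in powers of $\phi$ gives such a solution. We now attach a rigid system to each remaining equation.

**Quadratic equations are rigid.** Here $r$ is a nonzero constant. For $r=0$, equation (14) has the solution $y^0=y_mX^{3/2}-\alpha X$. By the recursion in Lemma 2, a solution for $r\neq0$ would have the form $y^0+z$, with

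$$z=z_1X^{-1/2}+z_2X^{-1}+O(X^{-3/2}),\qquad (y^0z+z^2/2)_X+cz+r=0 .$$

This gives $y_mz_1=-r$ and $y_mz_2=(\alpha-2c)z_1$. So $z_2\neq0$, contradicting $y_{-1}=0$.

Next let $g$ be a cubic or an odd quintic for which the equation is not rigid. By Lemma 2, a solution of (14) is $P(X)+O(X^{-m})$ with $P$ a polynomial, odd when $n=5$. Then the polynomial $PP_X+cP+g$ is $O(X^{-1})$, so

$$g=-P(P_X+c).\tag{18}$$

**Non-rigid cubic equations.** An affine change of variable makes $P=-(B^2+cB+b)$, and (2) becomes the second equation in (4). Define $A$ by (10). It is a generic solution of the first equation in (4), and $A$ and $B$ are dependent.

The equation for $A$ is non-integrable, since otherwise its function $H$ would contradict Lemma 1(b) for $B$. It is also rigid, because (18) with $g=X^3+bX$ forces $b=2c^2/9$, the integrable value.

**Non-rigid odd quintic equations.** A rescaling makes $P=A^3+bA$, and (2) becomes (5). We attach to it the system (11), with $\lambda\ne\mu$, and show that this system is rigid.

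At a branch at infinity of an invariant curve, or along a Puiseux solution with a pole, we have

$$(2w^2+\lambda p)\,dw=(\mu w-2p^2)\,dp .$$

So $p$ and $w$ have poles of equal order. On a curve, $d\xi=dp/(2w^2+\lambda p)$ is then holomorphic at the branch and yields a Puiseux solution with a pole. It therefore suffices to exclude such solutions.

By (11) the poles are simple:

$$p=p_0\xi^{-1}(1+\kappa_1\xi^e+\cdots),\qquad w=w_0\xi^{-1}(1+\kappa_2\xi^e+\cdots).$$

For $0<e<1$ we get $(e-1)\kappa_1=-2\kappa_2$ and $(e-1)\kappa_2=-2\kappa_1$, so $\kappa_1=\kappa_2=0$. For $e=1$ we get $\kappa_1=\mu/2$ and $\kappa_2=\lambda/2$. With $E=\exp(3c\xi/2)$, the residue of $Epw$ is therefore $cp_0w_0\ne0$. But (11) implies

$$\big(E(p^3+w^3)\big)'=-\tfrac34(\lambda-\mu)\Big[(Epw)'-\tfrac c2\,Epw\Big],$$

so $Epw$ is a derivative and has residue zero. This contradiction proves rigidity.

**End of the proof.** Attach to each of $\phi_1,\phi_2$ its rigid system, which is the original equation when that is rigid. By Lemma 6, the coordinates of each system are polynomials in those of the other.

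Suppose first that both systems have the form (2), with solutions $\psi_1,\psi_2$. By section 4.1, the polynomial $\psi_2\in\mathbb C[\psi_1,\psi_1']$ has weighted degree one. Since $m>1$, it is affine in $\psi_1$. There are three possibilities.

- If both original equations are rigid, this is (I).
- If exactly one is a non-rigid cubic, this is (II).
- If both are non-rigid cubics, the affine map from $A_1$ to $A_2$ preserves the normal form and so is linear. Then $B_1=B_2$, which is (I).

Suppose next that the second system is (11). By section 4.1, $\deg p_2\le2$ and $\deg w_2\le2$. If the first system were of the form (2), then $\deg\phi_1'=3$ would force $p_2,w_2\in\mathbb C[\phi_1]$, contradicting their independence. So the first system is also of the form (11).

The leading terms of $p_1,w_1$ have degree two and are algebraically independent. Hence $p_2,w_2$ are affine in $p_1,w_1$. Let $e_1p_1+e_2w_1$ be the linear part of $p_2$. The quadratic terms of (11) show that $e_1w_1^2-e_2p_1^2$ is the square of the linear part of $w_2$, so $e_1e_2=0$. Comparing the remaining terms leaves two cases:

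$$(p_2,w_2)=(e_1p_1,\ e_1^2w_1),\quad \lambda_2=\lambda_1,\qquad\text{or}\qquad (p_2,w_2)=(e_2w_1,\ -e_2^2p_1),\quad \lambda_2=\mu_1 .$$

In the first case $A_2^2=p_2^2/w_2=A_1^2$, which is (I). In the second, $b_2=-b_1-c/2$ and $A_2^2=-w_1^2/p_1$, which is (III).

Conversely, each of (I)–(III) is an algebraic relation. Together with Lemma 4, this proves the theorem. ∎

## 5. Concluding remarks

The two equations in (II) are never affinely equivalent when they are non-integrable, since only one is rigid. Nor are the two equations in (III), since their linear coefficients agree only for $b=-c/4$. So for one non-integrable equation in normal form, generic solutions are independent unless $\phi_j=\zeta\phi_i$ for a symmetry $g(\zeta\phi)=\zeta g(\phi)$.

For $n=2$ there is no nontrivial symmetry, and rigidity makes every nonconstant solution generic. We obtain the following.

**Corollary.** *If $c\ne0$ and $b^2-4ad\ne36c^4/625$, then any distinct nonconstant solutions of the Burgers–KdV wave equation (9) are algebraically independent together with their first derivatives.*

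Likewise, let $\phi_v$ be the monotone front of $u_t=u_{xx}+u(1-u)$ with speed $v\ge2$, $v\ne5/\sqrt6$. For distinct real pairs $(v_j,\xi_j)$, the functions $\phi_{v_j}(\xi+\xi_j)$ and their first derivatives are algebraically independent, even over the Liouvillian functions. In particular, these fronts satisfy no algebraic addition theorem and no algebraic difference equation with real steps.

The absence of a first integral discussed in [2] is thus one instance of a general fact. For a non-integrable equation (2), the waves missed by the first integral method have no algebraic dependence on one another, or on such waves of other non-integrable equations of this form, except through (I)–(III).
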